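\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Fibres of the Riemann--Hilbert correspondence]{The fibres of the Riemann--Hilbert correspondence for generalized Lam\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a fixed torus only finitely many generalized Lam\'e equations
\[
y''(z)=\bigg[\sum_{k=0}^3n_k(n_k+1)\wp(z+\tfrac{\omega_k}{2}|\tau)+B\bigg]y(z),\quad n_k\in\mathbb Z_{\geq0},
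\]
have given monodromy data $(r,s)\notin\mathbb Q^2$, although $B$ and all four indices are free. This is a special case of the main result. On any compact Riemann surface, only finitely many Fuchsian equations of any given order have their singular points in a given finite set and have a given diagonal monodromy whose characters have ratios of infinite order. No bound on the local exponents is assumed. For order two the hypothesis on the monodromy is sharp. The proof is arithmetic and uses heights and $p$-curvatures.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the notation. For $\tau$ in the upper half plane $\mathbb H$, let $E_\tau=\mathbb C/(\mathbb Z+\mathbb Z\tau)$, let $\wp(z|\tau)$ be its Weierstrass function, and put $\omega_0=0$, $\omega_1=1$, $\omega_2=\tau$, $\omega_3=1+\tau$. Given $\mathbf n=(n_0,n_1,n_2,n_3)\in\mathbb Z_{\ge0}^4$ and $B\in\mathbb C$, the \emph{generalized Lam\'e equation} $H(\mathbf n,B,\tau)$ is
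\begin{equation}\label{GLE}
y''(z)=\bigg[\sum_{k=0}^3n_k(n_k+1)\wp(z+\tfrac{\omega_k}{2}|\tau)+B\bigg]y(z).
\end{equation}
Its potential is the finite-gap potential of Treibich and Verdier \cite{TV}, and $\mathbf n=(n,0,0,0)$ gives the Lam\'e equation. The solutions are meromorphic on $\mathbb C$, and the translations by $1$ and $\tau$ act on them by commuting matrices $M_1,M_2$. If these are simultaneously diagonalizable, then in a suitable basis
\begin{equation}\label{mon}
M_1=\begin{pmatrix}e^{-2\pi is}&0\\0&e^{2\pi is}\end{pmatrix},\qquad
M_2=\begin{pmatrix}e^{2\pi ir}&0\\0&e^{-2\pi ir}\end{pmatrix},
\end{equation}
and $(r,s)\in\mathbb C^2$ is called the \emph{monodromy data}.

The Riemann--Hilbert correspondence $(\mathbf n,B)\mapsto(M_1,M_2)$ is the subject of a series of papers by Chen, Kuo and Lin. In \cite{CKL1} they compute the degree of the addition map from the spectral curve of \eqref{GLE} to $E_\tau$. In \cite{CKL2} they use it to construct a \emph{premodular form} $Z^{\mathbf n}_{r,s}(\tau)$, which vanishes exactly when \eqref{mon} is the monodromy of $H(\mathbf n,B,\tau)$ for some $B$. The Lam\'e case goes back to \cite{CLW,LW}, where the motivation was the curvature equation $\Delta u+e^u=8\pi n\delta_0$.

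In \cite{CKL3} the correspondence is shown to be one-to-one for fixed $\mathbf n$, and even on the equations of the two indices $\mathbf n$ and $\mathbf n+(2,0,0,0)$ taken together. The same paper shows that this fails for $(1,0,0,0)$ and $(4,0,0,0)$ on the hexagonal torus. See \cite{KLW} for coincidences of monodromy between other particular families, and \cite{CWW} for equations with arbitrary poles. These results treat one or two indices at a time, and they leave two questions.

\begin{enumerate}
\item[(1)] As $\mathbf n$ runs over all of $\mathbb Z_{\geq0}^4$, can infinitely many equations on one torus have the same monodromy?
\item[(2)] What happens for other singular points, in higher genus, and for equations of higher order?
\end{enumerate}

For the hypergeometric equation the analogue of (1) has a positive answer, given by the contiguous equations of Gauss. For \eqref{GLE} we prove the opposite.

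\begin{theorem}\label{thmA}
Let $\tau\in\mathbb H$ and $(r,s)\in\mathbb C^2\setminus\mathbb Q^2$. Then there are only finitely many pairs $(\mathbf n,B)$ such that $H(\mathbf n,B,\tau)$ has monodromy \eqref{mon}. In particular, $Z^{\mathbf n}_{r,s}(\tau)\neq0$ for all but finitely many $\mathbf n\in\mathbb Z_{\geq0}^4$.
\end{theorem}

The assumption $(r,s)\notin\mathbb Q^2$ cannot be dropped; see Remark \ref{hex}.

To answer (2), let $X$ be a compact Riemann surface of genus $g$. A \emph{multiplicative function} with character $\chi:\pi_1(X)\to\mathbb C^*$ is a nonzero meromorphic function $y$ on the universal cover with $y\circ\gamma=\chi(\gamma)y$. Multiplicative functions $y_1,\dots,y_q$ with distinct characters $\chi_1,\dots,\chi_q$ form a basis of solutions of a Fuchsian equation of order $q$ with monodromy $\operatorname{diag}(\chi_1,\dots,\chi_q)$. We identify $(y_i)$ with $(c_i\varphi y_i)$ for $c_i\in\mathbb C^*$ and $\varphi\in\mathbb C(X)^*$, and call such a class a \emph{realization} of $(\chi_1,\dots,\chi_q)$.

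Near a point of $X$, multiply the $y_i$ by a common factor which makes them holomorphic and without common zero. The point is \emph{singular} if their Wronskian then vanishes there. The local exponents at a singular point are integers, and may be arbitrarily large. Our main result is the following.

\begin{theorem}\label{thmB}
Let $S\subset X$ be finite and $q\ge2$. Let $\chi_1,\dots,\chi_q$ be characters of $\pi_1(X)$ such that $\chi_i/\chi_j$ has infinite order for all $i\neq j$. Then only finitely many realizations of $(\chi_1,\dots,\chi_q)$ have all their singular points in $S$.
\end{theorem}

For $q=2$ this characterizes the characters of infinite order.

\begin{corollary}\label{corC}
A character $\chi$ of $\pi_1(X)$ has infinite order if and only if the following holds for every finite $S\subset X$: up to constant factors, only finitely many nonconstant multiplicative functions with character $\chi$ have all their critical points above $S$.
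\end{corollary}

\begin{corollary}\label{corD}
Let $S\subset X$ be finite. Let $\rho:\pi_1(X\setminus S)\to PGL(2,\mathbb C)$ have infinite image, preserve a pair of points of $\mathbb P^1$, and have local monodromies of finite order. Then $\rho$ is the monodromy of only finitely many projective connections which are holomorphic on $X\setminus S$ and have at most regular singularities on $S$.
\end{corollary}

Corollary \ref{corD} applies to the equation of \cite{CKL1} with two additional fixed singular points $\pm p$, to the logarithm-free equations of \cite{CWW} with fixed poles, and to Heun equations with rational exponents and infinite dihedral monodromy. We do not classify the infinite fibres over finite groups, and we prove nothing about unipotent or Zariski dense monodromy.

It is essential that both $X$ and $S$ are fixed. If they may move, bubbling produces infinitely many projective structures with the same monodromy \cite{GKM,FG}. The finiteness theorem of Tan \cite{Tan} goes in another direction: there the exponents are fixed and the monodromy ranges over the unitarizable representations. In the present problem the exponents range over a lattice which may have any rank. The $p$-adic method of Skolem, Mahler and Lech, in its dynamical form \cite{BGT}, is designed for rank one, and we do not use it.

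Our strategy is to specialize to a number field and estimate one height in two ways. Let $q=2$ and $f=y_2/y_1$, and suppose for simplicity that $f$ has $m$ zeros and poles, all simple. We first show, by the product formula, that their total height exceeds the total height of the critical points by at most $O(m)$. So it is $O(m)$ if the critical points lie in $S$. On the other hand, $f$ then has a critical point of order $\gg m$ in $S$. At each prime $p\ll m$ where the $p$-curvature is nonzero, many zeros and poles must be $p$-adically close to this point, and they contribute $\gg m(\log p)/p$ to the height. For a character of infinite order the sum of $(\log p)/p$ over the primes of nonzero $p$-curvature diverges. Hence $m$ is bounded. The divergence is a known form of the theorem of D.~and G.~Chudnovsky \cite{CC}, developed by Andr\'e \cite{Andre} and Bost \cite{Bost}.

Section \ref{sec2} factors the Wronskian of a realization into logarithmic differentials, and Section \ref{sec3} sets up the heights. The two estimates are proved in Sections \ref{sec4} and \ref{sec5}. In Section \ref{sec6} we combine them to prove Theorem \ref{thmB}, and deduce the other statements.

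\section{Monodromy and Wronskians}\label{sec2}

A \emph{logarithmic differential} is a meromorphic differential $\alpha$ on $X$ with only simple poles and with integer residues. Equivalently, $\alpha=dy/y$ for a multiplicative function $y$, and then the divisor of residues is $\Res\alpha=\dv y$. We write $\alpha\sim\alpha_0$ if $\alpha-\alpha_0=d\log\varphi$ for a rational function $\varphi$, that is, if the characters agree. The character of $\alpha$ has infinite order if and only if $N\alpha\not\sim0$ for all $N\geq1$. This condition is algebraic, so it is preserved by field embeddings. It forces $g\geq1$, which we assume in Sections \ref{sec2}--\ref{sec5}.

Every divisor is written $D=D^S+D'$, with $D^S$ supported on $S$ and $D'$ off $S$. We put $|D|=\sum_a|D(a)|$. Fix a nonconstant rational function $x$ on $X$, and let
\[
\eta=dx/x,\qquad \partial=x\,d/dx .
\]
Enlarging $S$ only strengthens Theorem \ref{thmB}, so we assume that $S$ contains the zeros and poles of $\eta$.

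Let $(y_1,\dots,y_q)$ be a realization with singular points in $S$. It is determined by the effective divisors
\[
D_i=\dv y_i-\min_j\dv y_j ,
\]
whose common degree we call its \emph{degree}. Write $[k]=\{1,\dots,k\}$. For $I\subset[q]$ let $W_I$ be the Wronskian of $(y_i)_{i\in I}$ with respect to $\partial$, with $W_\emptyset=1$. It is nonzero, because the characters are distinct. The quotient $U_I=W_I/\prod_{i\in I}y_i$ is a rational function on $X$, and
\begin{equation}\label{divU}
\dv U_I=R_I-\sum_{i\in I}D_i-\tbinom{\#I}{2}\dv\eta .
\end{equation}
Here $R_I\geq0$ is the divisor of the Wronskian in local coordinates, taken after the common zeros and poles of $y_1,\dots,y_q$ have been cleared. By assumption $R_{[q]}'=0$. Put
\begin{equation}\label{defm}
U=U_{[q]},\qquad m=1+\deg U,
\end{equation}
and for $1\le i<j\le q$ define
\[
\alpha_{ij}=u_{ij}\,\eta:=d\log\frac{W_{[i-1]\cup\{j\}}}{W_{[i]}} .
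\]

\begin{lemma}\label{wr}
There is a constant $C$, depending only on $q,S,\eta$, with the following properties.
\begin{enumerate}
\item[(i)] Off $S$ we have $\dv U=-\sum_iD_i'$. Moreover $|D_i'|\le m$, and $\deg U_I\le Cm$ for all $I$.
\item[(ii)] $\alpha_{ij}$ is a logarithmic differential with character $\chi_j/\chi_i$. Its divisor of residues $A_{ij}=R_{[i-1]\cup\{j\}}-R_{[i]}$ satisfies
\[
|A_{ij}'|\le Cm,\qquad |A_{ij}^S-(D_j-D_i)^S|\le Cm .
\]
\item[(iii)] For $0\le k<j\le q$, the function $U_{[k]\cup\{j\}}$ is a product of some of the $u_{ab}$, each taken once. In particular $U=\prod_{a<b}u_{ab}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims of (i) follow from \eqref{divU}. The function $U_I$ is a fixed polynomial in the $\partial^ky_i/y_i$, so its poles on $S$ have bounded order. Off $S$ its polar divisor is at most $\sum_iD_i'$. This proves (i), and (ii) follows from (i) and \eqref{divU}.

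Jacobi's identity for Wronskians gives
\[
u_{ij}=\frac{U_{[i-1]}\,U_{[i]\cup\{j\}}}{U_{[i]}\,U_{[i-1]\cup\{j\}}} .
\]
Since $U_\emptyset=U_{\{j\}}=1$, we get $U_{[k]\cup\{j\}}=U_{[k]}\prod_{i\le k}u_{ij}$. Now (iii) follows by induction on $k$.
\end{proof}

\section{Heights}\label{sec3}

In Sections \ref{sec3}--\ref{sec5} we fix a number field $K$ over which $X$, $x$ and the points of $S$ are defined. We also fix a logarithmic differential $\alpha_0$ over $K$, with poles in $S$ and character of infinite order, a point $O\in S$, and a local parameter $z\in K(X)$ at $O$. The letter $C$ denotes constants which depend only on these data. We write $J$ for the Jacobian of $X$.

For a place $v$ of $K$ let $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$, and let $\mathbb C_v$ be the completion of an algebraic closure of $K_v$. If $v$ lies over the prime $p$, then $|p|_v=1/p$. A local quantity attached to an object over $\Qb$ is always averaged over the $K$-embeddings of a field of definition into $\mathbb C_v$. Our local estimates hold for every embedding, so they do not depend on that field.

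We shall exclude a finite set of finite places, called \emph{bad}, and enlarge it finitely many times. At the remaining \emph{good} places $K$ is unramified, $X$ has a smooth model, and the points of $S$ have distinct reductions. We also require that on this model $z$ is a parameter along $O$, and that $\alpha_0$ is regular except for simple poles along $S$.

\subsection{Local norms}
Let $v$ be finite. We use the following facts about the Berkovich curve of $X$ over $\mathbb C_v$; see \cite{BPR}. A semistable model determines a finite connected metric graph $\Gamma_v$, whose complement is a disjoint union of open unit discs. For good $v$, the graph is one point and the discs are the residue classes. For a rational function $u\neq0$, the function $\log|u|$ is piecewise affine with integer slopes of absolute value at most $\deg u$. At each point other than a classical one, its outgoing slopes add up to zero. Its slope on entering an open disc is the number of poles minus the number of zeros in that disc.

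Let $\Delta$ be an open disc with coordinate $t$, $|t|<1$, and boundary point $\xi_\Delta$. Write $|\cdot|_\rho$ for the Gauss norm of radius $\rho$, and for a rational differential $\beta$ put $\|\beta\|_\Delta=\lim_{\rho\to1}|\beta/dt|_\rho$. Then
\begin{equation}\label{disc}
\|d\log\varphi\|_\Delta\le1,\qquad
\Big|\sum_{a\in\Delta}\operatorname{res}_a(u\eta)\Big|_v\le\|u\eta\|_\Delta\le|u(\xi_\Delta)| .
\end{equation}

Let $\Delta_v$ be the disc of the complement of $\Gamma_v$ which contains $O$, and let $z_v$ be a coordinate on it vanishing at $O$. For good $v$ we take $z_v=z$. Put
\[
\xi_v=\xi_{\Delta_v},\qquad \|u\|_v=|u(\xi_v)|,\qquad \|\beta\|_v=\|\beta\|_{\Delta_v}.
\]
For archimedean $v$, choose a small coordinate disc $\Delta_v=\{|z_v|<1\}$ centred at $O$, and let $\log\|u\|_v$ be the mean of $\log|u|$ on its boundary.

\subsection{Two height formulas}
For every $v$ put $\lambda_v(a)=\log(1/|z_v(a)|)$ on $\Delta_v\setminus\{O\}$, and $\lambda_v(a)=0$ elsewhere. Then
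\[
h(a)=\sum_vn_v\lambda_v(a)\ \ge0
\]
is a Weil height on $X(\Qb)$ for the divisor $O$. For $u\in\Qb(X)^*$ define
\[
\HH(u)=\sum_a\ord_a(u)\,h(a),\qquad\text{so that}\quad\HH(u_1u_2)=\HH(u_1)+\HH(u_2).
\]

\begin{lemma}\label{jensen}
$\big|\HH(u)-\sum_vn_v\log\|u\|_v\big|\le C\deg u$.
\end{lemma}

\begin{proof}
Let $u=\kappa z^k+\cdots$ at $O$, with $\kappa\neq0$. Jensen's formula on $\Delta_v$ reads
\[
\log\|u\|_v=\log|\kappa|_v+k\log\Big|\frac{dz}{dz_v}(O)\Big|_v+\sum_a\ord_a(u)\lambda_v(a).
\]
The middle term vanishes for good $v$, and $|k|\le\deg u$. Sum over $v$ and apply the product formula to $\kappa$.
\end{proof}

Let $\mathcal T\subset\mathbb Z^S$ be the group of divisors of degree zero, supported on $S$, whose class in $J$ is torsion. The quotient $\mathbb Z^S/\mathcal T$ is torsion free, so $\mathcal T$ is a direct summand. Fix a linear map $\ell:\mathbb Z^S\to\mathbb Z^b$ with kernel $\mathcal T$, and let $|\ell(\cdot)|$ be the sum of the absolute values of its coordinates.

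\begin{lemma}\label{NT}
Let $D$ be a divisor over $\Qb$ which is linearly equivalent to $\Res\alpha_0$. Suppose that $m\geq1$, $|D'|\le m$ and $\sum_a|D'(a)|\,h(a)\le H$. Then
\[
|\ell(D^S)|\le C\sqrt{m(m+H)} .
\]
\end{lemma}

\begin{proof}
Let $\hat h$ be the N\'eron--Tate height of a symmetric ample class on $J$. Then $\hat h^{1/2}$ is a norm on $J(\Qb)\otimes\mathbb R$, and $\hat h([a-O])\le C(1+h(a))$; see \cite[Chapter 9]{BG}. We have $|\deg D^S|\le m$. The triangle and Cauchy--Schwarz inequalities give
\[
\hat h\big([D^S-(\deg D^S)O]\big)^{1/2}\le C+C\sum_a|D'(a)|\sqrt{1+h(a)}\le C\sqrt{m(m+H)} .
\]
Finally, $E\mapsto|\deg E|+\hat h([E-(\deg E)O])^{1/2}$ defines a norm on the finite dimensional space $(\mathbb Z^S/\mathcal T)\otimes\mathbb R$.
\end{proof}

\section{The zeros of a logarithmic differential}\label{sec4}

In this section we show that the zeros of a differential in the class of $\alpha_0$ are, in total, almost as high as its poles.

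\begin{proposition}\label{lower}
Let $\alpha=u\eta\sim\alpha_0$ be defined over $\Qb$, let $D=\Res\alpha$, and let $m\geq1$ satisfy $|D'|\le m$. Then
\[
\HH(u)\ \geq\ \log(1+|D^S|)-C\big(m+|\ell(D^S)|\big).
\]
\end{proposition}

We keep this notation in the whole section. Note that $u\neq0$ and $\deg u\le Cm$. By Lemma \ref{jensen} it is enough to bound each $\|u\|_v$ from below.

\begin{lemma}\label{arch}
If $v$ is archimedean, then $\log\|u\|_v\geq\log(1+|D^S|)-Cm$.
\end{lemma}

\begin{proof}
Choose a smooth metric of diameter at most $1$ on the Riemann surface at $v$. Its Green function satisfies $G(a,b)=\log\dist(a,b)+O(1)$, and $\log|u(b)|-\sum_a\ord_a(u)G(a,b)$ is independent of $b$. We determine this constant by averaging over $\partial\Delta_v$, and obtain
\[
\log|u(b)|\le\log\|u\|_v+Cm+\sum_{a}\log\frac1{\dist(a,b)},
\]
where $a$ runs over the poles of $u$ with multiplicity.

Fix a closed annulus which avoids $S$ and is smoothly foliated by simple closed curves $\gamma_t$, $0\le t\le1$. The integral $\int_0^1\log(1/\dist(a,\gamma_t))\,dt$ is bounded uniformly in $a$. Hence for some $t$ the curve $\gamma_t$ avoids the poles of $u$, and
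\begin{equation}\label{period}
\Big|\oint_{\gamma_t}\alpha\Big|\le e^{Cm}\|u\|_v .
\end{equation}

The character of $\alpha_0$ at $v$ is nontrivial, so it is different from $1$ on some simple closed curve. For an annulus along this curve, the left side of \eqref{period} is at least a positive constant. For a small annulus around $P\in S$, it is at least $2\pi(|D(P)|-m)$. The lemma follows from the first bound if $|D(P)|\le2m$ for all $P\in S$, and from the second otherwise.
\end{proof}

Now let $v$ be finite and $0<\delta_v\le1$, with $\delta_v\in|\mathbb C_v^*|$. A \emph{cell} is an open subdisc of radius $\delta_v$ of one of the unit discs in the complement of $\Gamma_v$. The cells partition $X(\mathbb C_v)$. A divisor is \emph{balanced} if its degree on every cell is zero.

\begin{lemma}\label{bal}
\begin{enumerate}
\item[(i)] Let $c\in J(K)$ be nonzero. Then $c$ is not the class of a balanced divisor, provided $\delta_v$ is small enough. For almost all $v$ one may take $\delta_v=1$.
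\item[(ii)] If $\dv\varphi$ is balanced, then $\|d\log\varphi\|_v<\delta_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For almost all $v$ the reduction of $c$ is nonzero, whereas a divisor which is balanced for $\delta_v=1$ reduces to zero. For any other $v$, embed the semistable model in a projective space. Each unit disc reduces to a single point. By the Schwarz lemma, two points $a,b$ of one cell are therefore at projective distance at most $\delta_v$. The morphism $(a,b)\mapsto[a-b]$ of projective varieties is Lipschitz. So for small $\delta_v$ all these classes $[a-b]$ lie in a given open subgroup of $J(\mathbb C_v)$. We choose a subgroup which does not contain $c$.

(ii) We may assume that $\varphi$ is not constant. The slope of $\log|\varphi|$ on entering any union of cells which is an open disc is zero. Thus $\log|\varphi|$ is harmonic on $\Gamma_v$, hence constant there. It keeps this value along every path from $\Gamma_v$ to a cell, and on an initial segment inside that cell. Choose a point $a_0$ in a unit disc which contains no zero or pole of $\varphi$, and normalize $\varphi(a_0)=1$. Then $|\varphi|=1$ on all these paths.

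Let $\psi=\varphi-1$, and let $\mu$ be the maximum of $|\psi|$ on $\Gamma_v$. We claim that at some point where $\mu$ is attained, $\log|\psi|$ has a positive slope into a unit disc. Otherwise all slopes at such a point are $\le0$, so they all vanish. Then $\mu$ is attained on all of $\Gamma_v$, and all slopes into unit discs vanish. But the disc containing $a_0$ contains a zero and no pole of $\psi$. This proves the claim.

The slopes are integers with sum zero at each point. So we can continue into that disc along a path on which $\log|\psi|$ always has slope $\geq1$. After length $\log(1/\delta_v)$ the path enters a cell. Just inside it we have $\mu/\delta_v<|\psi|\le1$. Therefore $\|d\log\varphi\|_v=\|d\psi\|_v\le\mu<\delta_v$.
\end{proof}

We now fix the radii $\delta_v$. Let $E_1,\dots,E_k$ be a basis of $\mathcal T$, and choose $N\geq1$ and functions $\varphi_i$ with $\dv\varphi_i=NE_i$. Put $D_0=\Res\alpha_0\in\mathbb Z^S$. If $D_0\in\mathcal T$, write $ND_0=\dv\varphi_0$. In this case
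\[
\theta=N\alpha_0-d\log\varphi_0
\]
is a holomorphic differential, and $\theta\neq0$ because the character of $\alpha_0$ has infinite order. After enlarging the set of bad places, we can choose $\delta_v$, with $\delta_v=1$ for good $v$, such that:
\begin{enumerate}
\item[(a)] distinct points of $S$ lie in distinct cells;
\item[(b)] if $D_0\notin\mathcal T$, then $ND_0$ is not equivalent to a balanced divisor;
\item[(c)] if $D_0\in\mathcal T$, then $\|\theta\|_v\geq\delta_v$.
\end{enumerate}

\begin{lemma}\label{fin}
There are an integer $n\le|\ell(D^S)|+Cm$ and fixed constants $C_v$, equal to $0$ for good $v$, such that for all finite $v$
\[
\log\|u\|_v\geq\log|\lcm(1,\dots,n)|_v-C_vm .
\]
\end{lemma}

\begin{proof}
The boundary points of the cells lie at bounded distance from $\xi_v$, and equal $\xi_v$ if $v$ is good. Hence $|u|\le\varepsilon:=e^{C_vm}\|u\|_v$ at all these points. Let $D(\Delta)$ be the degree of $D$ on a cell $\Delta$. By \eqref{disc},
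\[
|D(\Delta)|_v\le\varepsilon .
\]
Let $\Delta_P$ be the cell containing $P\in S$, and put $E=\sum_{P\in S}D(\Delta_P)P$. Then $|E-D^S|\le m$. So we can choose $n\geq m$, of the stated size and independent of $v$, with $|\ell(E)|\le n$.

\textbf{Case 1.} Either $\ell(E)\neq0$, or $D(\Delta)\neq0$ for a cell $\Delta$ which does not meet $S$. Then there is a nonzero integer of absolute value at most $n$ whose $v$-adic norm is at most $\varepsilon$. Thus $\varepsilon\geq|\lcm(1,\dots,n)|_v$.

\textbf{Case 2.} $E\in\mathcal T$ and $D-E$ is balanced. Write $E=\sum e_iE_i$. Since $\mathcal T$ is a direct summand of $\mathbb Z^S$, we have $|e_i|_v\le\varepsilon$. So $\Phi=\prod\varphi_i^{e_i}$ satisfies $\dv\Phi=NE$ and $\|d\log\Phi\|_v\le\varepsilon$. The balanced divisor $N(D-E)$ is equivalent to $ND_0$, so $D_0\in\mathcal T$ by (b). Consequently
\[
N\alpha-d\log\Phi=\theta+d\log\varphi,\qquad\dv\varphi=N(D-E),
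\]
for some rational function $\varphi$. The left side has norm at most $\varepsilon$. By (c) and Lemma \ref{bal}(ii), the right side has norm at least $\delta_v$. Thus $\varepsilon\geq\delta_v$.

The lemma follows after increasing $C_v$ by $\log(1/\delta_v)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Add the inequalities of Lemmas \ref{arch} and \ref{fin} with the weights $n_v$. Then use Lemma \ref{jensen} and Chebyshev's bound $\log\lcm(1,\dots,n)\le2n$.
\end{proof}

\section{The poles of a logarithmic differential}\label{sec5}

Let $v$ be a good place over $p$, and write $\alpha_0=w_0\,dz$. The reduction of
\[
\big(w_0^{\,p}+w_0^{(p-1)}\big)(dz)^{p}
\]
modulo $v$ is the \emph{$p$-curvature} $\psi_v$ of $\alpha_0$; see \cite{Katz}. It does not depend on the local parameter. Since the residues are integers, it is a regular section of the $p$-th power of the canonical bundle of the reduced curve. Let $\mathcal P$ be the set of good places with $\psi_v\neq0$, and put
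\[
\Sigma(e)=\sum_{v\in\mathcal P,\ p\le e}n_v\frac{\log p}{p}.
\]

\begin{proposition}\label{gain}
Let $\alpha\sim\alpha_0$ be defined over $\Qb$ and have a zero of order $e\geq1$ at $O$. Then
\[
\sum_{a\text{ pole of }\alpha}h(a)\ \geq\ e\Big(\frac{\Sigma(e)}{2g}-2\Big).
\]
\end{proposition}

\begin{proof}
Let $v\in\mathcal P$ and $\rho=p^{-1/(2gp)}$, and write $\alpha=w\,dz$ on $\Delta_v$.

\textbf{Step 1.} We prove that $|w|_\rho>1/p$.

Let $\mathcal R$ be the valuation ring of $|\cdot|_\rho$ in $\mathbb C_v(X)$. Choose $c\in\mathbb C_v$ with $|c|=\rho$, and put $\mathcal D=c\,d/dz$. The operators $\mathcal D^k/k!$ preserve $\mathcal R$, so $\mathcal D^p=0$ on $\mathcal R/p\mathcal R$. For $f\in\mathcal R$, Jacobson's formula gives
\[
(\mathcal D+f)^p=f^p+\mathcal D^{p-1}f\quad\text{on }\mathcal R/p\mathcal R .
\]
Put $f_0=cw_0\in\mathcal R$ and $f=cw$. Then $f=f_0+\mathcal D\varphi/\varphi$, where $\varphi$ may be scaled to be a unit of $\mathcal R$. Thus $f\in\mathcal R$ and $\mathcal D+f=\varphi^{-1}(\mathcal D+f_0)\varphi$. It follows that
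\begin{equation}\label{cong}
f^p+\mathcal D^{p-1}f\equiv c^p\big(w_0^{\,p}+w_0^{(p-1)}\big)\pmod{p\mathcal R}.
\end{equation}
The Laurent series $w_0^{\,p}+w_0^{(p-1)}$ has integral coefficients. Its reduction is nonzero and vanishes at $O$ to order at most $\deg\psi_v=p(2g-2)$. So the right side of \eqref{cong} has norm at least $\rho^{p(2g-1)}>1/p$. The left side has norm at most $|f|_\rho\le|w|_\rho$. This proves Step 1.

\textbf{Step 2.} We sum over the places.

Let $a$ run over the poles of $\alpha$ in $\Delta_v$. The function $z^{-e}w\prod_a(1-z/z(a))$ is holomorphic on $\Delta_v$, so its Gauss norm is a nondecreasing function of the radius. Also $\|\alpha\|_v\le1$, by \eqref{disc} and the integrality of $\alpha_0$. Comparing the radii $\rho$ and $1$, we obtain
\[
\sum_a\lambda_v(a)\geq e\log\frac1\rho+\log|w|_\rho\geq\frac{e\log p}{2gp}-\log p .
\]
Add this over $v\in\mathcal P$ with $p\le e$. The other places contribute $\lambda_v\geq0$, and $\sum_{p\le e}\log p\le2e$.
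\end{proof}

The next lemma is due in substance to \cite{CC,Andre,Bost}. The usual statement assumes that $\mathcal P$ is finite, so we include the proof, which follows their method.

\begin{lemma}\label{chud}
$\Sigma(e)\to\infty$ as $e\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $\Sigma$ is bounded. This is not affected by a finite extension of $K$. So we may choose $P_1,\dots,P_g\in X(K)\setminus S$ such that the Abel map $X^g\to J$ is \'etale at $(P_1,\dots,P_g)$. Let $z_i$ be a local parameter at $P_i$, and put
\[
F=\prod_{i=1}^g\exp\int_{P_i}^{z_i}\alpha_0\ \in K[[z_1,\dots,z_g]] .
\]
Choose algebraically independent $t_1,\dots,t_g\in K(J)$ which are regular and vanish at the image of $(P_1,\dots,P_g)$. We regard them as power series in the $z_i$.

\textbf{Step 1.} There are radii $0<r_v\le1$ with $\sum_vn_v\log(1/r_v)<\infty$ such that, on the open polydisc of radius $r_v$, the series $F,t_1,\dots,t_g$ are bounded by $1$ for finite $v$ and by $2$ for archimedean $v$.

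For each single $v$ some radius works. For almost all $v$ the $t_i$ and $w=\alpha_0/dz_i$ have integral coefficients. The $k$-th Taylor coefficient of the $i$-th factor of $F$ is the value at $0$ of $(d/dz_i+w)^k(1)/k!$. Hence $r_v=p^{-1/(p-1)}$ works. If $\psi_v=0$, then $(d/dz_i+w)^p\equiv0\pmod p$, and $r_v=p^{-1/(p(p-1))}$ works. The sum converges because $\Sigma$ is bounded.

\textbf{Step 2.} We construct an auxiliary function.

Fix an archimedean place $v_0$. By Jacobi inversion, $F$ extends to a meromorphic function on the universal cover $\mathbb C^g$ of $J$, which is multiplicative with the character of $\alpha_0$. The powers of this character are distinct, so $F$ is transcendental over $\mathbb C(J)$. Let $\Theta$ be a theta function whose divisor is the sum of the polar divisors of $F,t_1,\dots,t_g$. It does not vanish at the base point, which we take as the origin. The entire functions $\Theta,\Theta F,\Theta t_i$ are at most $e^{CR^2}$ on the ball of radius $R\geq1$.

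Let $n$ be large and $\nu=\lfloor(n^{g+1}/2)^{1/g}\rfloor$, so that $\nu/n\to\infty$. Consider
\[
\Psi=\sum_{0\le a_0,\dots,a_g<n}c_a\,F^{a_0}t_1^{a_1}\cdots t_g^{a_g},\qquad c_a\in K .
\]
Vanishing to order $\nu$ imposes at most $n^{g+1}/2$ linear conditions. By Step 1 their heights are at most $C\nu$. Siegel's lemma \cite[Section 2.9]{BG} gives a nonzero solution $c=(c_a)$ with $\sum_vn_v\log|c|_v\le C\nu$, where $|c|_v=\max_a|c_a|_v$. Then $\Psi\neq0$. Let $\nu'\geq\nu$ be its order, and $\kappa\neq0$ one of its coefficients of degree $\nu'$.

\textbf{Step 3.} We apply the product formula to $\kappa$.

By Step 1, $\log|\kappa|_v\le\log|c|_v+\nu'\log(1/r_v)$, with an additional term $C\nu'$ for archimedean $v$. At $v_0$ we apply instead the Schwarz lemma to the entire function $\Theta^{(g+1)n}\Psi$ on the ball of radius $R=(\nu/n)^{1/2}$. This gives
\[
\log|\kappa|_{v_0}\le\log|c|_{v_0}+CnR^2+C\nu'-\nu'\log R .
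\]
Summing over all places, we get $0\le C\nu'-n_{v_0}\nu'\log R$. This is false for large $n$.
\end{proof}

\section{The finiteness of the fibres}\label{sec6}

We first treat the case of algebraic data.

\begin{proposition}\label{alg}
In Theorem \ref{thmB}, suppose that $X$ and $S$ are defined over $\Qb$, and that each $\chi_i$ is the character of a logarithmic differential defined over $\Qb$. Consider the realizations with singular points in $S$ whose divisors $D_i$ are defined over $\Qb$. Then their degrees are bounded, and so are the heights of all points of the $D_i$.
\end{proposition}

\begin{proof}
For $i<j$ fix a logarithmic differential over $\Qb$ with character $\chi_j/\chi_i$. Enlarge $S$ to contain their poles, and choose $K$ so that all these data are defined over it. Sections \ref{sec3}--\ref{sec5} apply to each of these differentials and each $O\in S$. There are finitely many such choices, so the constants may be taken uniform.

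Take a realization, and use the notation of Section \ref{sec2}. The functions $U_I$ and $u_{ij}$ are defined over $\Qb$. All zeros of $U$ lie in $S$, so we can choose $O\in S$ with $\ord_OU\geq(m-1)/\#S$. With the height $h$ attached to $O$, put
\[
H=\sum_i\sum_aD_i'(a)\,h(a).
\]

\textbf{Step 1.} We prove that
\begin{equation}\label{st1}
H\le Cm,\qquad\log\big(1+|(D_j-D_i)^S|\big)\le Cm .
\end{equation}

Lemma \ref{NT}, applied to $D_j-D_i$, and Lemma \ref{wr}(ii) give $|\ell(A_{ij}^S)|\le C\sqrt{m(m+H)}$. Hence Proposition \ref{lower} and Lemma \ref{wr}(ii) yield
\begin{equation}\label{each}
\HH(u_{ij})\geq\log\big(1+|(D_j-D_i)^S|\big)-C\sqrt{m(m+H)} .
\end{equation}
On the other hand, Lemma \ref{wr}(i) and (iii) give
\begin{equation}\label{total}
\sum_{i<j}\HH(u_{ij})=\HH(U)\le-H+Cm .
\end{equation}
Therefore
\[
H+\sum_{i<j}\log\big(1+|(D_j-D_i)^S|\big)\le C\sqrt{m(m+H)},
\]
which implies \eqref{st1}.

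\textbf{Step 2.} We prove that the poles of each $\alpha_{ij}$ have total height at most $Cm$.

By \eqref{st1} and \eqref{each}, every $\HH(u_{ij})$ is at least $-Cm$. By \eqref{total}, every $\HH(u_{ij})$ is then at most $Cm$. Let $I$ be $[i]$ or $[i-1]\cup\{j\}$. Lemma \ref{wr}(iii) gives $\HH(U_I)\le Cm$. So by \eqref{divU} and Lemma \ref{wr}(i),
\[
\sum_aR_I'(a)\,h(a)\le\HH(U_I)+H+Cm\le Cm .
\]
The poles of $\alpha_{ij}$ lie in $S$ or in the supports of these two divisors $R_I'$.

\textbf{Step 3.} We bound $m$, the degree and the heights.

Since $U=\prod u_{ij}$, the choice of $O$ shows that some $\alpha_{ij}$ has order $e\geq m/C-C$ at $O$. For large $m$, Proposition \ref{gain} and Step 2 give
\[
e\Big(\frac{\Sigma(e)}{2g}-2\Big)\le Cm\le Ce .
\]
By Lemma \ref{chud}, $e$ is bounded, and hence so is $m$.

Now $|D_i'|\le m$ is bounded. By \eqref{st1} the differences $(D_j-D_i)^S$ are bounded. Since $\min_iD_i(P)=0$ for each $P\in S$, the $D_i^S$ are bounded too. This bounds the degree. The bound on the heights follows from $H\le Cm$ and $h\geq0$.
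\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $L_i$ be the line bundle with connection whose meromorphic sections are the multiplicative functions with character $\chi_i$. The data $(X,S,L_1,\dots,L_q)$ are defined over a finitely generated $\Qb$-algebra. So they are the fibre at a generic point $t_0\in Y(\mathbb C)$ of a family over a smooth irreducible $\Qb$-variety $Y$. We may assume that the curves in this family are smooth and that the points of $S$ remain distinct.

\textbf{Step 1.} There is $t_1\in Y(\Qb)$ at which all $\chi_i/\chi_j$, $i\ne j$, have infinite order.

Choose a loop $\gamma_{ij}$ on which $\chi_i/\chi_j$ is not a root of unity. On a small ball around $t_0$, the value of $\chi_i/\chi_j$ on $\gamma_{ij}$ is a holomorphic function of $t$. Either it is constant, or its modulus differs from $1$ on a dense open set. Since $Y(\Qb)$ is dense in $Y(\mathbb C)$, the point $t_1$ exists.

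\textbf{Step 2.} The realizations of a given type form a family which is proper over $Y$.

A realization of degree $d$ is given by a line bundle $M$ of degree $d$ and sections $s_i$ of $M\otimes L_i$ with $\dv s_i=D_i$. In horizontal local frames of the $L_i$, the span of the $s_i$ has a sequence of vanishing orders $0=a_0(P)<\dots<a_{q-1}(P)$ at each $P$. The Wronskian vanishes at $P$ to order $\sum_j(a_j(P)-j)$. So the singular points lie in $S$ if and only if
\begin{equation}\label{pl}
\sum_{P\in S}\sum_j\big(a_j(P)-j\big)=qd+q(q-1)(g-1).
\end{equation}
A \emph{type} $(d,a)$ consists of $d$ and of such sequences for $P\in S$, subject to \eqref{pl}. There are finitely many types for each $d$.

Let $Z_{d,a}$ be the set of $q$-tuples of effective divisors of degree $d$, in the fibres of the family, which satisfy two conditions. First, $D_i=\dv s_i$ for sections $s_i$ of $M\otimes L_i$, with a common $M$. Second, for all $P\in S$ and all $j$, the truncations of $s_1,\dots,s_q$ at $P$ below order $a_j(P)$ span a space of dimension at most $j$. These are closed conditions over $\Qb$ in a product of relative symmetric powers. Hence $Z_{d,a}\to Y$ is proper.

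At $t_0$ and $t_1$ the characters are distinct, so the Wronskian is nonzero. The second condition says that the vanishing orders are at least $a_j(P)$, and \eqref{pl} forces equality. Therefore the fibres of $Z_{d,a}$ over $t_0$ and $t_1$ consist exactly of the realizations of type $(d,a)$ with singular points in $S$.

\textbf{Step 3.} We complete the proof.

By Proposition \ref{alg}, the fibre of $Z_{d,a}$ over $t_1$ is empty for all large $d$. For the remaining types, it is a projective $\Qb$-variety whose $\Qb$-points have bounded height, so it is finite. For a proper morphism the dimension of the fibres is upper semicontinuous, the empty fibre having dimension $-\infty$. Since $t_0$ is generic, the fibre over $t_0$ is also empty for large $d$ and finite for every type.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
For $q=2$, a realization is the same as the function $f=y_2/y_1$ up to a constant factor, and its singular points are the critical points of $f$. So Theorem \ref{thmB} gives one implication.

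Conversely, let $\chi^N=1$, and let $f$ be a nonconstant multiplicative function with character $\chi$. Let $S$ contain its zeros, poles and critical points. The functions $f^{1+kN}$, $k\geq0$, have character $\chi$ and have their critical points above $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $y_1,y_2$ be a basis of solutions of $H(\mathbf n,B,\tau)$ with monodromy \eqref{mon}. The character of $f=y_2/y_1$ takes the values $e^{4\pi is}$ and $e^{-4\pi ir}$ on the two periods, so it has infinite order. The critical points of $f$ lie above the half periods. By Corollary \ref{corC} there are finitely many such $f$, up to constant factors. The potential in \eqref{GLE} is $-\frac12$ times the Schwarzian derivative of $f$, and it determines $\mathbf n$ and $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
We may assume that the image $G$ of $\rho$ preserves $\{0,\infty\}$. The subgroup $G_0$ which fixes both points is an infinite, finitely generated subgroup of $\mathbb C^*$. Let $N$ be the order of its torsion subgroup, and let $G_1$ be the group of $N$-th powers in $G_0$. Then $G_1$ is infinite, torsion free, and normal of finite index in $G$. Let $X_1\to X$ be the corresponding finite cover, which is branched only over $S$.

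The local monodromies on $X_1$ lie in $G_1$ and have finite order, so they are trivial. Since the singularities are regular, a $\rho$-equivariant developing map becomes a multiplicative function on $X_1$. Its character is fixed and has infinite order, and its critical points lie above $S$. Now apply Corollary \ref{corC} to $X_1$. The projective connection is recovered from the developing map by the Schwarzian derivative.
\end{proof}

\begin{remark}\label{hex}
The following known family (see \cite{BW,CKL3}) shows that Theorem \ref{thmA} fails for some rational $(r,s)$. Let $\tau=e^{\pi i/3}$, $\mathbf n=(n,0,0,0)$ and $B=0$. The automorphism of order six of $E_\tau$ preserves \eqref{GLE} projectively. On the quotient the equation becomes hypergeometric, with exponent differences $\frac12,\frac13,\frac{2n+1}6$. If $n\equiv1\pmod3$, its projective monodromy is generated by two involutions whose product has order three. The projective monodromy on $E_\tau$ is the commutator subgroup of this group, which has order three. There are only finitely many representations of this kind, so one of them occurs for infinitely many $n$.
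\end{remark}

\begin{thebibliography}{99}

\bibitem{Andre} Y. Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem{BPR} M. Baker, S. Payne and J. Rabinoff, \emph{On the structure of nonarchimedean analytic curves}, Contemp. Math. 605 (2013); arXiv:1404.0279.

\bibitem{BGT} J. Bell, D. Ghioca and T. Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. 132 (2010).

\bibitem{BW} F. Beukers and A. van der Waall, \emph{Lam\'e equations with algebraic solutions}, J. Differential Equations 197 (2004).

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem{Bost} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001), 161--221.

\bibitem{CLW} C.-L. Chai, C.-S. Lin and C.-L. Wang, \emph{Mean field equations, hyperelliptic curves and modular forms: I}, Camb. J. Math. 3 (2015).

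\bibitem{CKL1} Z. Chen, T.-J. Kuo and C.-S. Lin, \emph{The geometry of generalized Lam\'e equation, I}, J. Math. Pures Appl. 127 (2019).

\bibitem{CKL2} Z. Chen, T.-J. Kuo and C.-S. Lin, \emph{The geometry of generalized Lam\'e equation, II: Existence of pre-modular forms and application}, J. Math. Pures Appl. 132 (2019).

\bibitem{CKL3} Z. Chen, T.-J. Kuo and C.-S. Lin, \emph{The geometry of generalized Lam\'e equation, III: One-to-one of the Riemann--Hilbert correspondence}, arXiv:2009.00840.

\bibitem{CWW} Y.-C. Chou, C.-L. Wang and P.-S. Wu, \emph{A theory of generalized Lam\'e curves}, arXiv:2604.21880.

\bibitem{CC} D. V. Chudnovsky and G. V. Chudnovsky, \emph{Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations}, Lecture Notes in Math. 1135, Springer, 1985.

\bibitem{FG} G. Faraco and S. Gupta, \emph{Monodromy of Schwarzian equations with regular singularities}, arXiv:2109.04044.

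\bibitem{GKM} D. Gallo, M. Kapovich and A. Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. 151 (2000).

\bibitem{Katz} N. Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. 18 (1972).

\bibitem{KLW} T.-J. Kuo, X. Liang and P.-H. Wu, \emph{Monodromy equivalence for Lam\'e-type equations I: Finite-gap structures and cone spherical metrics}, arXiv:2508.20486.

\bibitem{LW} C.-S. Lin and C.-L. Wang, \emph{Mean field equations, hyperelliptic curves and modular forms: II}, J. \'Ec. polytech. Math. 4 (2017).

\bibitem{Tan} S. Tan, \emph{Finiteness of Fuchsian equations with unitarizable monodromy on compact Riemann surfaces}, arXiv:2610.17116.

\bibitem{TV} A. Treibich and J.-L. Verdier, \emph{Rev\^etements exceptionnels et sommes de 4 nombres triangulaires}, Duke Math. J. 68 (1992).

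\end{thebibliography}

\end{document}
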